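\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\def\F{{\mathbb F}}
\def\R{{\mathbb R}}
\def\e{{\mathbf e}}
\def\one{{\mathbf 1}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cF{{\mathcal F}}
\def\cR{{\mathcal R}}
\def\ov{\overline}
\DeclareMathOperator{\Vol}{Vol}

\title{On the complexity of pseudo-random subsets defined by modular inverses: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{\textbf{Keywords:} pseudo-random subsets, complexity, exponential sums, Newton polytopes. \textbf{Classification:} 11K45, 11L07, 11T23.}}

\begin{abstract}
Let $p$ be a prime and let $S\subset\F_p$ be the set of inverses of an interval. At how many points can one prescribe whether the value of a monic polynomial with $d$ simple roots, all in $\F_p$, lies in $S$? Balasubramanian, Dartyge and Mosaki obtained an explicit lower bound from an estimate for an exponential sum in two variables. We give short proofs of both results, with better constants. The sum is compared with the sum of a cubic polynomial over a torus, and the non-degeneracy of this polynomial is checked in a few lines.
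\end{abstract}

\section{Introduction}

A family of pseudo-random subsets is of little use in cryptography if a few membership tests reveal which subset was chosen. Ahlswede, Khachatrian, Mauduit and S\'ark\"ozy \cite{AKMS} introduced a measure of complexity that addresses this issue for binary sequences. We use the version for subsets studied by Dartyge, Mosaki and S\'ark\"ozy \cite{DMS}. Throughout, $p$ is a prime, $\{1,\dots,p\}$ is identified with $\F_p$, and $\ov x$ is the inverse of $x\in\F_p^*$.

\begin{definition}
A family $\cF$ of subsets of $\F_p$ has complexity at least $k$, where $k\le p$, if for all disjoint $\cB,\cC\subset\F_p$ with $|\cB|+|\cC|=k$, some member of $\cF$ contains $\cB$ and misses $\cC$.
\end{definition}

For $\cA\subset\F_p$ put $f_\cA(X)=\prod_{a\in\cA}(X-a)$. As in \cite{BDM}, we write $K_3(S,d)$ for the complexity of the family of sets
$$\cR(f_\cA,S)=\{n\in\F_p: f_\cA(n)\in S\},\qquad |\cA|=d.$$
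We are concerned with the case
\begin{equation}\label{defS}
S=\{\ov z: z\in I,\ z\ne0\},\qquad I=\{r,r+1,\dots,r+s-1\}\subset\F_p.
\end{equation}

Let $d\ge2$, $k\ge1$, $0<\beta<1$ and $s=\lceil\beta p\rceil$. The main theorem of Balasubramanian, Dartyge and Mosaki \cite[Th\'eor\`eme 1]{BDM} states that $K_3(S,d)\ge k$ if $p>2/(1-\beta)$ and
\begin{equation}\label{old}
\binom{p-k}{d}\min_{0\le\ell\le k}\beta^\ell\Big(1-\beta-\frac1p\Big)^{k-\ell}
>(44^{4k}+2k+2d-2)\,p^{d-1}(\log 9p)^k.
\end{equation}
(The binomial coefficient is $0$ if $p-k<d$.) Their paper also contains independent results for arbitrary sets $S$, which we do not discuss. Polynomial families were later studied with geometric and combinatorial tools by Dartyge and G\'omez-P\'erez \cite{DG}. We know of no proof of the criterion \eqref{old} other than the original one. Our aim is to give a short proof of a stronger criterion.

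\begin{theorem}\label{main}
Let $d\ge2$, $k\ge1$, $r\in\F_p$ and $1\le s\le p-1$. Define $S$ by \eqref{defS} and put $\mu=\min(s,p-s)/p$. Then $K_3(S,d)\ge k$ whenever
\begin{equation}\label{new}
p\,\mu^k\ge 10\,d\cdot162^k.
\end{equation}
\end{theorem}

This contains the theorem of \cite{BDM} for all values of the parameters. Indeed, if $p>2/(1-\beta)$, then $1\le s\le p-1$ and $\mu\ge\min(\beta,1-\beta-1/p)>0$. The left side of \eqref{old} is thus at most $p^d\mu^k/d!$, and \eqref{old} gives
$$p\,\mu^k>d!\,44^{4k}\ge10\,d\cdot162^k.$$
For fixed $d$ and $\beta$, Theorem \ref{main} yields $K_3(S,d)\gg\log p$, where \eqref{old} yields $\log p/\log\log p$. This is the correct order, since $2^{K_3(S,d)}\le\binom pd$.

Write $\e_p(x)=\exp(2\pi ix/p)$. The main step is the following estimate, which is \cite[Th\'eor\`eme 2]{BDM} with $10\cdot81^k$ in place of $44^{4k}$.

\begin{theorem}\label{expo}
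Let $k\ge1$. Let $b_1,\dots,b_k\in\F_p$ be distinct, let $c_1,\dots,c_k\in\F_p$ be distinct, and let $\lambda_1,\dots,\lambda_k\in\F_p^*$. Then the sum
$$W=\sum_{\substack{x\in\F_p\setminus\{b_1,\dots,b_k\}\\ y\in\F_p\setminus\{c_1,\dots,c_k\}}}
\e_p\Big(\sum_{i=1}^k\lambda_i\,\ov{(x-b_i)(y-c_i)}\Big)$$
satisfies $|W|\le10\cdot81^k\,p$.
\end{theorem}

The proof in \cite{BDM} follows Hooley \cite{H} and Birch and Bombieri \cite{BB}. It bounds the number of zeros and poles of the associated $L$-function. It then bounds their size by combining Deligne's theorem with Galois conjugation and a second moment over all extensions of $\F_p$. The second moment requires a point count on the level curves of the phase, which is taken from Adolphson and Sperber \cite{AS}. This in turn requires a study of the singular members of that family of curves, through a coprimality argument and B\'ezout's theorem.

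We use a single outside result, the standard bound for a non-degenerate sum over a torus (Theorem \ref{torus} below). This bound is deep, as it rests on Deligne's work, but it belongs to the same theory \cite{AS} that the original proof uses for its point count. It does not apply to $W$, whose phase has poles along $2k$ lines. Our observation is that it applies to a cubic polynomial in $4k+2$ variables whose normalised sum differs from $W$ by $O_k(p)$. None of the steps just described is then needed.

Detecting equations with extra variables is a classical device. A closely related cubic appears in \cite[\S2.3]{BDM}, following Hooley, but serves there only to count zeros and poles. Reductions to non-degenerate toric sums were used by Chen and Lin \cite{CL} for a sum of Birch and Bombieri, and by Lin and Wan \cite{LW} for inverted Kloosterman sums. The latter authors encode an inverse in the same way as we do.

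Theorem \ref{expo} is proved in Section 2. In Section 3 we deduce Theorem \ref{main} by fixing all but two roots of $f_\cA$ and counting with the usual Fej\'er weights. We write $\one[P]$ for $1$ if $P$ holds and $0$ otherwise.

\section{Upper bounds for exponential sums}

\subsection{Sums over a torus}

Let $F\in\F_p[X_1,\dots,X_n]$. Its Newton polytope $\Delta(F)\subset\R^n$ is the convex hull of the origin and the exponent vectors of the monomials of $F$. For a non-empty face $\sigma$ of $\Delta(F)$, of any dimension, let $F_\sigma$ be the sum of the terms of $F$ whose exponents lie on $\sigma$.

\begin{definition}
The polynomial $F$ is non-degenerate if, whenever $0\notin\sigma$, the polynomial $F_\sigma$ has no critical point with all coordinates non-zero over an algebraic closure of $\F_p$.
\end{definition}

\begin{theorem}[Adolphson and Sperber \cite{AS}; Denef and Loeser {\cite[Theorem 1.3]{DL}}]\label{torus}
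If $F$ is non-degenerate and $\Delta(F)$ has dimension $n$, then
$$\Big|\sum_{\mathbf x\in(\F_p^*)^n}\e_p(F(\mathbf x))\Big|\le n!\Vol(\Delta(F))\,p^{n/2}.$$
\end{theorem}

This holds for every prime $p$; see also \cite[\S2.1]{LW}. If $F$ has degree $3$, then $\Delta(F)$ lies in the simplex $\{t_j\ge0,\ t_1+\dots+t_n\le3\}$, so that
\begin{equation}\label{vol}
n!\Vol(\Delta(F))\le3^n.
\end{equation}

\subsection{First step of the proof of Theorem \ref{expo}}

If $k=p$, the sum $W$ is empty. Otherwise we translate $x$ and $y$ so that all the $b_i$ and $c_i$ are non-zero. In the $n=4k+2$ variables $x,y$ and $u_i,v_i,g_i,h_i$ $(1\le i\le k)$, define
$$\Phi=\sum_{i=1}^k\Big(\lambda_iu_iv_i+g_i\big(u_i(x-b_i)-1\big)+h_i\big(v_i(y-c_i)-1\big)\Big),$$
and let $T$ be the sum of $\e_p(\Phi)$ over $(\F_p^*)^n$.

Summing $g_i$ and $h_i$ over all of $\F_p$ would force $u_i=\ov{x-b_i}$ and $v_i=\ov{y-c_i}$. The next lemma shows that omitting the value $0$ costs little.

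\begin{lemma}\label{compare}
We have $|W-p^{-2k}T|\le2^{k+1}p$.
\end{lemma}

\begin{proof}
Put $E_i(x,y)=\e_p\big(\lambda_i\ov{(x-b_i)(y-c_i)}\big)$ if $x\ne b_i$ and $y\ne c_i$, and $E_i(x,y)=0$ otherwise. Then $W=\sum_{x,y\in\F_p}\prod_iE_i(x,y)$. Summing over the $g_i$ and $h_i$ gives $T=\sum_{x,y\in\F_p^*}\prod_iM_i(x,y)$, where
$$M_i(x,y)=\sum_{u,v\in\F_p^*}\e_p(\lambda_iuv)\,\big(p\,\one[u(x-b_i)=1]-1\big)\big(p\,\one[v(y-c_i)=1]-1\big).$$
Expand the two brackets and use $\sum_{t\ne0}\e_p(at)=-1$ for $a\ne0$. This gives
$$M_i(x,y)=p^2E_i(x,y)+p\,\one[x\ne b_i]+p\,\one[y\ne c_i]-(p-1).$$
Hence $p^{-2}M_i=E_i+\varepsilon_i$ with $|\varepsilon_i|\le2/p\le1$. As $|E_i|\le1$, it follows that
$$\Big|\prod_{i=1}^k(E_i+\varepsilon_i)-\prod_{i=1}^kE_i\Big|\le(2^k-1)\frac2p.$$
The pairs with $xy\ne0$ therefore contribute at most $(2^{k+1}-2)p$ to $|W-p^{-2k}T|$. The pairs with $xy=0$ occur only in $W$ and contribute at most $2p$.
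\end{proof}

\subsection{Non-degeneracy of $\Phi$ and end of the proof}

\begin{lemma}\label{nondeg}
The polytope $\Delta(\Phi)$ has dimension $n$, and $\Phi$ is non-degenerate.
\end{lemma}

\begin{proof}
Since $\lambda_ib_ic_i\ne0$, the monomials of $\Phi$ are exactly
$$u_iv_i,\quad g_i,\quad h_i,\qquad g_iu_i,\quad xg_iu_i,\qquad h_iv_i,\quad yh_iv_i\qquad(1\le i\le k).$$
Each variable is one of these monomials or a quotient of two of them, so their exponents span $\R^n$.

Let $\sigma$ be a face with $0\notin\sigma$. There is a linear form $w$ such that $w\le1$ on $\Delta(\Phi)$, with equality exactly on $\sigma$. We identify monomials with their exponents. Suppose that $\Phi_\sigma$ has a critical point with non-zero coordinates. No monomial vanishes at this point.

\smallskip
$\bullet$ The operator $u_i\,\partial/\partial u_i-g_i\,\partial/\partial g_i$ multiplies $u_iv_i$ by $1$ and $g_i$ by $-1$, and kills all the other monomials of $\Phi$. So $u_iv_i$ lies on $\sigma$ if and only if $g_i$ does. The same holds for $u_iv_i$ and $h_i$. If all three lay on $\sigma$, we would have
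$$3=w(u_iv_i)+w(g_i)+w(h_i)=w(g_iu_i)+w(h_iv_i)\le2.$$
So none of them does.

\smallskip
$\bullet$ Now $g_i\,\partial\Phi_\sigma/\partial g_i$ consists of those terms of $xg_iu_i-b_ig_iu_i$ that lie on $\sigma$. Either neither term lies on $\sigma$, or both do and $x=b_i$ at the critical point. As the $b_i$ are distinct, the second case occurs for at most one $i$. If it did occur, we would have $\partial\Phi_\sigma/\partial x=g_iu_i\ne0$. So no $g_iu_i$ or $xg_iu_i$ lies on $\sigma$. By symmetry, no $h_iv_i$ or $yh_iv_i$ does.

\smallskip
Thus $\sigma$ contains neither the origin nor a monomial of $\Phi$. This is absurd, because $\sigma$ contains a vertex of $\Delta(\Phi)$.
\end{proof}

By Lemma \ref{nondeg}, Theorem \ref{torus} and \eqref{vol}, we have $|T|\le3^{4k+2}p^{2k+1}$. Lemma \ref{compare} then gives
$$|W|\le(9\cdot81^k+2^{k+1})\,p\le10\cdot81^k\,p,$$
which proves Theorem \ref{expo}. \qed

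\section{The complexity $K_3$ for the inverses of an interval: proof of Theorem \ref{main}}

Assume \eqref{new}. Let $b_1,\dots,b_k$ be the elements of the disjoint union $\cB\cup\cC$. Put $I_i=I$ if $b_i\in\cB$, and $I_i=\F_p\setminus I$ if $b_i\in\cC$. Each $I_i$ is an interval $\{r_i,r_i+1,\dots\}$ of $\F_p$ with at least $\mu p$ elements. It suffices to find $\cA$ with $|\cA|=d$ such that $f_\cA(b_i)\ne0$ and $\ov{f_\cA(b_i)}\in I_i$ for every $i$.

By \eqref{new} we have $p>k+d$, so we can fix a set $\cA_0$ of $d-2$ elements outside $\cB\cup\cC$. Let $\Omega$ be the set of pairs $(x,y)$ of distinct elements outside $\cA_0\cup\cB\cup\cC$. Then
\begin{equation}\label{Omega}
p^2-|\Omega|\le2(k+d)p.
\end{equation}
For $(x,y)\in\Omega$, the set $\cA=\cA_0\cup\{x,y\}$ has $d$ elements, and $f_\cA(b_i)$ is non-zero, with inverse
$$z_i(x,y)=\ov{f_{\cA_0}(b_i)}\cdot\ov{(x-b_i)(y-b_i)}.$$
For $\mathbf t\in\F_p^k$ put
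$$U(\mathbf t)=\sum_{(x,y)\in\Omega}\e_p\Big(\sum_{i=1}^kt_iz_i(x,y)\Big).$$
If $\mathbf t\ne0$, apply Theorem \ref{expo} to the indices $i$ with $t_i\ne0$, taking $c_i=b_i$. The range of summation there contains $\Omega$, so \eqref{Omega} gives
\begin{equation}\label{U}
|U(\mathbf t)|\le\big(10\cdot81^k+2(k+d)\big)p\qquad(\mathbf t\ne0).
\end{equation}

Let $m=\lceil\mu p/2\rceil$ and $J=\{0,\dots,m-1\}$. Since $\mu p$ is an integer, $2m-1\le\mu p$, and so $r_i+J+J\subset I_i$. It remains to show that the number $N$ of solutions of
$$z_i(x,y)=r_i+j_i+j_i'\quad(1\le i\le k),\qquad (x,y)\in\Omega,\quad j_i,j_i'\in J,$$
is positive. With $\widehat J(t)=\sum_{j\in J}\e_p(-tj)$, orthogonality gives
$$N=p^{-k}\sum_{\mathbf t\in\F_p^k}U(\mathbf t)\prod_{i=1}^k\e_p(-t_ir_i)\,\widehat J(t_i)^2.$$
Separating the term $\mathbf t=0$ and using $\sum_{t\in\F_p}|\widehat J(t)|^2=pm$, we obtain
$$N\ge m^k\Big(|\Omega|\,(m/p)^k-\max_{\mathbf t\ne0}|U(\mathbf t)|\Big).$$
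Now $\mu/2\le m/p\le1$. Hence \eqref{Omega}, \eqref{U} and \eqref{new} give
$$\frac N{p\,m^k}\ge p\Big(\frac\mu2\Big)^k-10\cdot81^k-4(k+d)\ge10(d-1)81^k-4(k+d)>0,$$
because $d\ge2$. This proves Theorem \ref{main}. \qed

\medskip
\noindent{\bf Remark.} One can run the same count with a single free root, using the one-variable bound of Eichenauer-Herrmann and Niederreiter \cite{EN}. The resulting condition has $\mu^{2k}$ in place of $\mu^k$. That is enough for the order $\log p$ when $\beta$ is fixed, but it does not cover \eqref{old} when $\beta$ is small in terms of $p$. This is why we use Theorem \ref{expo}.

\end{document}
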